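# Elliptic fibrations on singular K3 surfaces of every discriminant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bertin and Lecacheux classified the elliptic fibrations on the singular K3 surface of discriminant 8. We classify all genus one fibrations, with or without section, on the singular K3 surface $X_d$ attached to the principal form of an arbitrary discriminant $-d$. The answer is given by convex lattice polygons. We determine exactly which $X_d$ have a fibration of Mordell–Weil rank 18. We also count asymptotically the elliptic fibrations on all singular K3 surfaces.

## 1. Introduction

We work over $\mathbb C$. A K3 surface $X$ is *singular* if its Picard number is 20. By Shioda–Inose, it is then determined by its oriented transcendental lattice $T$. An *elliptic fibration* is a genus one fibration that has a section. Fibrations are counted up to $\operatorname{Aut}X$, and root lattices are negative definite.

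For $d>0$ with $d\equiv0,3\pmod 4$, let $X_d$ be the surface with transcendental lattice
$$T_d=\begin{pmatrix}2&\epsilon\\ \epsilon&(d+\epsilon)/2\end{pmatrix},\qquad \epsilon\in\{0,1\},\quad \epsilon\equiv d \pmod 2 .$$
The modular surface of $\Gamma_1(8)$ is $X_8$.

### Previous results

The known classifications on these surfaces treat one discriminant at a time, by the Kneser–Nishiyama method.

| $d$ | elliptic fibrations | source |
|---|---|---|
| 3, 4 | 6, 13 | Nishiyama [Nis] |
| 8 | 30 | Bertin–Lecacheux [BL1] |
| 12 | 53 | Bertin et al. [B+], corrected in [BL2] after a remark of Elkies |
| 163 | 167889 | Elkies [E], by computer (2026) |

Other small discriminants have also been tabulated (see [BL2]). Festi and Veniani [FV], building on [BKW], give a formula for the number of fibrations with a given frame on any K3 surface. To use it, one must first enumerate the genus of frames.

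The Mordell–Weil rank is at most 18, and Kuwata [K] constructed examples of rank 18. Elkies showed that rank 18 does not occur for the thirteen discriminants of class number one (see [Sch]).

To my knowledge, no explicit classification was known for an infinite set of singular K3 surfaces, and the three theorems below are new.

### Polygon data

Let $\Lambda=\{u\in\mathbb Z^3:u_0+u_1+u_2=0\}$, identified with $\mathbb Z^2$ by the first two coordinates. Let $e_i$ ($i\in\mathbb Z/18$) be the successive lattice points on the boundary of the triangle with vertices
$$e_0=(4,-2,-2),\quad e_6=(-2,4,-2),\quad e_{12}=(-2,-2,4).$$
Thus $e_1=(3,-1,-2)$, $e_2=(2,0,-2)$, and so on. Put $f_j=e_{6j}/2$ for $j\in\mathbb Z/3$.

A *datum* is a pair $(a,b)\in\mathbb Z^{18}\times\mathbb Z^3$ with
$$\sum a_ie_i+\sum b_jf_j=0. \tag{1}$$
Put $\alpha_{6j}=a_{6j}+b_j/2$, and $\alpha_i=a_i$ for the other $i$. Define
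$$\Delta(a,b)=\sum_{0\le i<i'\le17}\alpha_i\alpha_{i'}\det(e_i,e_{i'})-b_0^2-b_1^2-b_2^2,$$
$$c_j=b_{j+1}+b_{j+2}+2\sum_i a_i-(a_{6j+7}+2a_{6j+8}+3a_{6j+9}+2a_{6j+10}+a_{6j+11}). \tag{2}$$
When $a,b\ge0$, the first sum in $\Delta$ is twice the area of the convex polygon with successive edges $\alpha_ie_i$.

The datum is *admissible* if all $a_i,b_j,c_j$ are nonnegative. The group $S_3$ acts on data by permuting the coordinates of $\Lambda$.

Let $\Gamma$ be the diagram with 24 vertices $p_i,s_j,q_j$ of square $-2$ whose other nonzero products are
$$p_i\cdot p_{i+1}=s_j\cdot p_{6j}=1,\qquad q_j\cdot s_j=q_j\cdot p_{6j+9}=2,\qquad q_j\cdot q_{j+1}=6 .$$
A datum labels $p_i,s_j,q_j$ by $a_i,b_j,c_j$ respectively.

### New results

**Theorem A.** Let $d\ne4$. The genus one fibrations on $X_d$ correspond bijectively to the pairs consisting of

- an $S_3$-orbit of admissible data with $\Delta(a,b)=d$, and
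- an element of $(\mathbb Z/t)^\times/\pm1$, where $t$ is the gcd of all $a_i,b_j$.

The correspondence has the following properties.

1. The multisection index is $t$. In particular, elliptic fibrations correspond bijectively to the orbits with $t=1$.
2. The vertices of $\Gamma$ with label 0 form the Dynkin diagram of the reducible fibres.
3. Suppose $t=1$ and exactly $z$ labels vanish. Then the Mordell–Weil rank is $18-z$. If all $c_j>0$, the torsion subgroup is isomorphic to
$$\Lambda/\langle e_i,f_j: a_i>0,\ b_j>0\rangle.$$
Otherwise exactly one $c_l$ vanishes. The same formula then holds in $\Lambda\oplus\mathbb Z$, after appending to $e_i$ and $f_j$ the coefficients of $a_i$ and $b_j$ in $c_l$.

The excluded case $d=4$ is covered by [Nis].

**Example ($d=8$).** Take $a_0=a_7=a_{11}=1$ and all other entries zero. The polygon is a triangle with edges $(4,-2),(-2,3),(-2,-1)$, so $\Delta=8$. The zero labels form $A_1+A_3+2A_7$, and the Mordell–Weil group is $\mathbb Z^2/\langle(4,-2),(-2,3)\rangle\cong\mathbb Z/8$. This is the modular fibration of [BL1].

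**Theorem B.** The surface $X_d$ has an elliptic fibration of Mordell–Weil rank 18 if and only if $d\ge588$ or $d$ is one of

399, 456, 471, 504, 511, 519, 527, 532, 535, 536, 540, 543, 544, 551, 552, 556, 559, 564, 567, 568, 571, 575, 576, 579, 580, 583, 584.

On $X_{399}$ this fibration is unique.

**Theorem C.** Let $X$ be any singular K3 surface. Put $d=\det T$ and $w=|SO(T)|$, and let $\gamma$ be the gcd of the numbers $x^2/2$ for $x\in T$. The number of elliptic fibrations on $X$ is
$$\frac2w\,\kappa\, d^{17/2}\prod_p\Big(1-\Big(\frac{-d}{p}\Big)p^{-9}\Big)^{-1}\prod_{p\mid\gamma}(1+p^{-8})+O(d^8),$$
where
$$\kappa=\frac{8!}{2^{17}\pi^9}\prod_{j=1}^8\zeta(1-2j)\approx6.99\cdot10^{-19}.$$
All but $O(d^8)$ of them have Mordell–Weil group $\mathbb Z^{18}$. The implied constants are absolute. In particular, all but finitely many singular K3 surfaces have a fibration of rank 18.

**Credit for methods.** The diagram $\Gamma$ is Vinberg's [V]. Classifying definite lattices by vectors in a hyperbolic Weyl chamber is an idea of Conway–Sloane and Borcherds [CS]. Alexeev, Engel and Thompson [AET] attached polygons to vectors in this chamber, with norm given by area, in order to study degenerations of K3 surfaces of degree 2. We prove directly the version we need.

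## 2. Fibrations and embeddings

Let $X$ be a singular K3 surface and let $L=U^2\oplus E_8^2$. For an isometric embedding $\iota:T\to L$, put
$$T_\iota=\{x\in T\otimes\mathbb Q:\iota x\in L\},\qquad W_\iota=(\iota T)^\perp .$$
Let $R_\iota\subset W_\iota$ be the sublattice spanned by the roots, that is, the vectors of square $-2$.

**Lemma 1.** Genus one fibrations on $X$ correspond bijectively to the $O(L)\times SO(T)$-orbits of pairs $(\iota,\theta)$, where $\theta:T_\iota/T\to\mathbb Q/\mathbb Z$ is an injective homomorphism. The multisection index is $|T_\iota/T|$, and the reducible fibres have type $R_\iota$. If the index is 1, the Mordell–Weil group is $W_\iota/R_\iota$.

*Proof.* Genus one fibrations correspond to primitive nef isotropic classes $F\in NS(X)$ [PS]. By the Torelli theorem, the group $G$ of Hodge isometries of $H=H^2(X,\mathbb Z)$ is $\{\pm1\}\times(\mathcal W\rtimes\operatorname{Aut}X)$, where $\mathcal W$ is the Weyl group. Each $\pm\mathcal W$-orbit of primitive isotropic classes contains exactly one nef class. So we must classify primitive isotropic $F\in T^\perp$ modulo $G$.

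The group $G$ consists of the isometries that preserve $T$ and its orientation. All primitive embeddings $T\to H$ are equivalent under $O(H)$ [Nik, Thm. 1.14.4]. Hence we must classify, modulo $O(H)\times SO(T)$, the pairs $(j,F)$ with $j:T\to H$ a primitive embedding and $F\perp jT$ primitive isotropic.

The group $O(H)$ is transitive on primitive isotropic vectors. Fix $F$ and write $H=\langle F,F'\rangle\oplus L$ with $F\cdot F'=1$. Then
$$j(x)=\iota(x)+\psi(x)F,\qquad \psi\in T^*=\operatorname{Hom}(T,\mathbb Z).$$
The stabilizer of $F$ is $L\rtimes O(L)$, where $y\in L$ acts on $F^\perp$ by $x\mapsto x+(x\cdot y)F$. So $\psi$ matters only modulo the image of $L\to T^*$. This image is $T_\iota^*$, because $L$ is unimodular. The class of $\psi$ is therefore an element
$$\theta\in T^*/T_\iota^*=\operatorname{Hom}(T_\iota/T,\mathbb Q/\mathbb Z).$$
For $x\in T\otimes\mathbb Q$, we have $j(x)\in H$ exactly when $x\in T_\iota$ and $\theta(x)=0$. Thus $j$ is primitive exactly when $\theta$ is injective. This proves the bijection.

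A vector $nF'+mF+y$ with $y\in L$ is orthogonal to $jT$ exactly when $n\psi+y|_T=0$. Hence $F\cdot NS(X)$ is generated by the order of $\theta$, which is $|T_\iota/T|$. Taking $n=0$ gives $(F^\perp\cap NS(X))/\mathbb ZF\cong W_\iota$. The remaining assertions are the standard descriptions of the fibres and the Mordell–Weil group in terms of this lattice [SS]. ∎

## 3. Proof of Theorem A

Let $N=U\oplus E_8^2\oplus A_1$. We use the following theorem of Vinberg ([V]; see [AET, §4]).

> The lattice $N$ contains 24 roots $p_i,s_j,q_j$ with diagram $\Gamma$. The cone $K$ of vectors pairing nonnegatively with all of them is a fundamental chamber, of finite volume, for the group $W(N)$ generated by reflections in roots. Moreover $O(N)=\{\pm1\}\times(W(N)\rtimes S_3)$, where $S_3$ acts by the symmetries of $\Gamma$.

In particular, $\lambda^2\ge0$ on $K$. Every vector of positive square is $O(N)$-equivalent to a vector of $K$, unique up to $S_3$.

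**Lemma 2.** The map $\lambda\mapsto(a_i,b_j)=(\lambda\cdot p_i,\lambda\cdot s_j)$ identifies $N^*$ with the group of data. Under it, $\lambda\cdot q_j=c_j$ and $2\lambda^2=\Delta(a,b)$.

*Proof.* The sets $\{s_0,p_{16},p_{17},p_0,\dots,p_4\}$ and $\{s_2,p_8,\dots,p_{14}\}$ span orthogonal copies of $E_8$. Adding $p_5$ to the first gives $\tilde E_8$, with null vector $\phi$. The vectors $\phi,\ p_6,\ s_1-\phi$ span a copy of $U\oplus A_1$ orthogonal to both copies of $E_8$. Comparing determinants, we see that the 21 roots $p_i,s_j$ generate $N$.

Put $k_i=3/2$ if $6\mid i$, and $k_i=2$ otherwise. Then
$$e_{i-1}+e_{i+1}=k_ie_i,\qquad\det(e_i,e_{i+1})=2 .$$
Pairing with each generator shows that
$$\sum p_i\otimes e_i+\sum s_j\otimes f_j=0\quad\text{in }N\otimes\Lambda. \tag{3}$$
The $e_i$ generate $\Lambda$, so (3) gives a saturated group of relations of rank 2. Since $N$ has rank 19, these are all the relations. Dualizing gives the first assertion.

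Pairing with the generators also shows that (2) holds in $N$ with $a,b,c$ replaced by $p,s,q$. Hence $\lambda\cdot q_j=c_j$.

Put $p'_{6j}=p_{6j}+s_j/2$, and $p_i'=p_i$ for the other $i$. These vectors are orthogonal to all $s_j$. So we may write $\lambda=\sum u_ip_i'-\frac12\sum b_js_j$ with $u_i\in\mathbb Q$. Then
$$\alpha_i=\lambda\cdot p'_i=u_{i-1}+u_{i+1}-k_iu_i,\qquad 2\lambda^2=2\sum u_i\alpha_i-\sum b_j^2 .$$
The points $z_i=u_{i+1}e_i-u_ie_{i+1}$ satisfy $z_i-z_{i-1}=\alpha_ie_i$. The shoelace formula gives
$$\sum_{i<i'}\alpha_i\alpha_{i'}\det(e_i,e_{i'})=\sum_i\det(z_i,\alpha_ie_i)=2\sum u_i\alpha_i .$$
Hence $2\lambda^2=\Delta(a,b)$. ∎

*Proof of Theorem A.* Let $h,v$ be the given basis of $T_d$, so $h^2=2$. By Eichler's criterion, $O(L)$ is transitive on vectors of square 2. Fix the image of $h$ and call it $h$ as well. Then $h^\perp\cong N$. Since $|N^*/N|=2$, the stabilizer of $h$ is $O(N)$. Orthogonal projection identifies $L/\mathbb Zh$ with $N^*$.

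An embedding $\iota$ is now determined by
$$\lambda=\iota(v)-\epsilon h/2\in N^*,\qquad 2\lambda^2=d .$$
Conversely, $2\lambda^2\equiv0\pmod4$ for $\lambda\in N$, and $2\lambda^2\equiv3\pmod 4$ for $\lambda\in N^*\setminus N$. So every $\lambda\in N^*$ with $2\lambda^2=d$ satisfies $\lambda+\epsilon h/2\in L$ and defines an embedding.

By Vinberg's theorem and Lemma 2, the $O(L)$-orbits of embeddings correspond to the $S_3$-orbits of admissible data with $\Delta=d$. Also
$$T_\iota/T\cong(\mathbb Q\lambda\cap N^*)/\mathbb Z\lambda\cong\mathbb Z/t,$$
so the choices of $\theta$ are indexed by $(\mathbb Z/t)^\times$.

It remains to divide by $SO(T_d)$. For $d>4$ this group is $\{\pm1\}$. The element $-1$ sends $(\iota,\theta)$ to $(-\iota,-\theta)$, which is $O(L)$-equivalent to $(\iota,-\theta)$. For $d=3$ we have $t=1$, and $O(T_3)$ is generated by $-1$ and reflections in vectors of square 2. All of these extend to $L$, so they act trivially on the orbits. Lemma 1 now gives the bijection and assertion 1.

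We have $W_\iota=\lambda^\perp\cap N$. Since $\lambda\in K$, the simple roots of $N$ orthogonal to $\lambda$ form a base of the root system of $W_\iota$. This proves assertion 2 and the rank formula. At most one $c_j$ vanishes, because $q_j\cdot q_{j+1}=6$ and $W_\iota$ is definite.

Since $N/W_\iota\cong\mathbb Z$, the groups $W_\iota/R_\iota$ and $N/R_\iota$ have the same torsion. Let $\Sigma$ be the set of those $p_i,s_j$ with positive label. If all $c_j>0$, then (3) gives
$$N/R_\iota=\operatorname{coker}(\Lambda^*\to\mathbb Z^\Sigma).$$
This map is injective, by a count of ranks. By the Smith normal form, the torsion of its cokernel is isomorphic to the cokernel of the transpose $\mathbb Z^\Sigma\to\Lambda$. If $c_l=0$, add the relation $q_l=0$ and argue in the same way. ∎

For $d=4$, the proof shows that every fibration still comes from an admissible datum and satisfies assertions 1–3. Only injectivity can fail.

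## 4. Proof of Theorem B

We must find the values of $\Delta$ on data $\lambda$ with $t=1$ and all 24 labels positive.

### A formula for $d$

Let $\rho$ be the datum with all $a_i=b_j=1$. It has $c_j=29$. Put $\xi_i=9,4,1,0,1,4$ for $i\equiv0,1,2,3,4,5\pmod 6$. Pairing with the generators shows that
$$4\rho=\sum(34+2\xi_i)p_i+24\sum s_j,\qquad\text{so}\qquad\Delta(\rho)=399 .$$
Write $\lambda=\rho+\mu$ with $\mu=(a',b')\ge0$. Put $k=\sum a_i'$, $\beta=\sum b_j'$ and $\Xi=\sum\xi_ia_i'$. Then
$$d=399+34k+2\Xi+24\beta+\Delta(\mu). \tag{4}$$

Encode $a'$ as a multiset $I$ of $k$ indices, and let $\sigma=\sum_{i\in I}e_i$. Condition (1) says that $3b_j'=\beta-\sigma_j$ for all $j$. This is solvable in integers exactly when $\sum_{i\in I}i\equiv0\pmod3$. The least nonnegative solution has $\beta=\max_j\sigma_j$. Write $d(I)$ for the corresponding value of (4).

The other solutions are obtained by adding multiples of $(1,1,1)$ to $b'$. This adds multiples of the isotropic vector $\sum p_i$ to $\lambda$. So $I$ gives exactly the values
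$$d(I)+4(18+k)m,\qquad m\ge0. \tag{5}$$
If $k\le5$, all of these come from rank 18 fibrations, because some $a_i=1$ and all $c_j\ge29-k>0$.

We write $I$ as a word, with `A`,…,`H` standing for $10,\dots,17$. For example, `289H` has $\sigma=(1,1,-2)$, $b'=(0,0,1)$ and $\Xi=6$. The polygon of $\mu$ has vertices $(0,0),(2,0),(0,2),(-2,3),(-3,2)$. So $\Delta(\mu)=13-1=12$ and $d(I)=583$. Every table entry below can be checked in this way.

### Reduction to a short list

**Lemma 3.** Let $n=\max(0,-c_0(\mu),-c_1(\mu),-c_2(\mu))$. Then
$$n\le\max(a_3',a_9',a_{15}'),\qquad n\le\beta,\qquad\Delta(\mu)\ge-n^2.$$

*Proof.* If $n=0$, then $\mu\in K$ and the claim is clear. Otherwise we may assume $c_0(\mu)=-n$. The only negative coefficient of $c_0$ is the coefficient $-1$ of $a_9$, so $n\le a'_9$.

The middle coordinate of (1) gives
$$\beta+2k\ge5a_7'+4a_8'+3a_9'+2a_{10}'+a_{11}'.$$
Therefore $c_0(\mu)+b_0'\ge0$, that is, $n\le b_0'$.

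The vector $q_0/2$ is the datum with $a_9=b_0=1$ and all other entries zero. So $\nu=\mu-nq_0/2$ has nonnegative entries and $c_0(\nu)=0$. For $j\ne0$ the form $c_0+c_j$ has nonnegative coefficients, so $\nu\in K$. Hence $\Delta(\mu)=\Delta(\nu)-n^2\ge-n^2$. ∎

Assume now that $d\le587$. Since $c_j(\lambda)>0$, we have $n\le28$. By (4) and Lemma 3, $58n-n^2\le188$, so $n\le3$. The inequality $34k+24\beta-n^2\le188$ then leaves only these cases:
$$k\le2;\qquad k=3,\ \beta\le3;\qquad k=4,\ \beta\le2;\qquad k=5,\ \beta=0 .$$
By (5) we may assume $\min b_j'=0$.

**The cases $k\le3$, and $k=4$ with $\beta\le1$.** Table 1 lists all $I$ in these ranges up to $S_3$, each followed by $d(I)$.

*Table 1.*

| $k$ | $\sigma$ | $I$ and $d(I)$ |
|---|---|---|
| 0 | 0 | ∅ 399 |
| 1 | any | `3` 456, `0` 551 |
| 2 | any | `2A` 471, `18` 504, `33` 511, `1B` 511, `24` 519, `39` 519, `15` 535, `09` 540, `1E` 556, `06` 559, `48` 575, `12` 604, `03` 616, `1H` 639, `00` 711 |
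| 3 | 0 | `39F` 504, `28E` 511, `33C` 519, `24C` 527, `17D` 532, `15C` 543, `06C` 567 |
| 3 | (1,1,−2) | `23A` 532, `38G` 536, `27F` 543, `14A` 544, `05A` 564 |
| 3 | (2,2,−4) | `228` 559, `138` 567, `37H` 576, `048` 583 |
| 3 | (−1,−1,2) | `3AE` 564, `9AH` 567, `1AA` 568, `29D` 571, `19B` 576, `8BH` 579, `18C` 592, `7CH` 599 |
| 3 | (3,3,−6) | `333` 564, `234` 576, `225` 588, `135` 596, `126` 612, `036` 624 |
| 3 | (3,0,−3) | `33F` 580, `24F` 588, `129` 595, `28H` 600, `15F` 604, `039` 607, `17G` 607, `6GH` 616, `06F` 628 |
| 4 | 0 | `22AA` 543, `33AE` 543, `13AA` 551, `24AE` 551, `239D` 552, `139B` 559, `149D` 564, `04AA` 567, `15AE` 567, `049B` 575, `059D` 584, `06AE` 591 |
| 4 | (1,1,−2) | `339F` 567, `249F` 575, `333C` 576, `1299` 576, `238E` 576, `289H` 583, `128A` 584, `188G` 584, `234C` 588, `0399` 588, `148E` 588, `159F` 591, `227D` 591, `78GH` 591, `179G` 592, `27AH` 595, `038A` 596, `137D` 599, `225C` 600, `127B` 600, `078F` 603, `135C` 608, `058E` 608, `037B` 612, `047D` 615, `069F` 615, `126C` 624, `036C` 636 |

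To check that a row is complete, note that the vectors $e_i+(2,2,2)$ are the exponents of the sextic monomials in $x,y,z$ that omit a variable. So $I$ is a factorization of the monomial with exponent $\sigma+(2k,2k,2k)$ into $k$ such monomials. Choose first the factors divisible by $z$. The remaining indices then lie in $\{0,\dots,6\}$ and have a prescribed sum.

In the last and longest row the monomial is $x^9y^9z^6$. Up to $x\leftrightarrow y$, the choices are as follows, with the prescribed sum in parentheses:

`C` (9); `99`, `8A`, `7B` (3); `7D` (4); `8E` (5); `9F` (6); `78F` (0); `88G`, `79G` (1); `89H`, `7AH` (2); `78GH`.

For the two remaining cases, call $3,9,15$ the *midpoints*. They are the indices with $\xi_i=0$. We also use parity. For even $i$ we have $e_i\in2\Lambda$. For odd $i$, the class of $e_i$ in $\Lambda/2\Lambda$ depends only on its side of the triangle, and the three sides give the three nonzero classes.

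**The case $k=4$, $\beta=2$.** We may take $\sigma=(2,2,-4)$ or $(-1,-1,2)$. We need $2\Xi-n^2\le4$. By Lemma 3, $I$ contains at least two midpoints and $\Xi\le4$. An index with $\xi_i=4$ would be accompanied by three midpoints, contradicting $3\mid\sum i$. So all $\xi_i\le1$.

Solving $\sum e_i=\sigma$ leaves, up to symmetry,

`233A` 591, `338G` 599, `89FG` 599, `29AF` 603.

All these values exceed 587.

**The case $k=5$, $\beta=0$.** Here $\sigma=0$, and we need $2\Xi+\Delta(\mu)\le18$ with $\Delta(\mu)\ge0$.

An index with $\xi_i=9$ would be accompanied by four midpoints, and then $\sigma\ne0$. Two indices with $\xi_i=4$ would give $\Delta(\mu)\le2$, hence $\Delta(\mu)=0$ because $\Delta\equiv0,3\pmod4$. The polygon would then be a segment. This is impossible, since no $e_i$ is a negative multiple of $e_1$.

So at most one index has $\xi_i=4$, and the others have $\xi_i\le1$. The numbers of odd indices on the three sides have equal parity. Up to symmetry, the solutions of $\sigma=0$ are

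`33AAG` 583, `239AF` 584, `228AE` 591, `1399E` 591, `149AF` 596, `138AE` 599.

The values $d(I)\le587$ found above are exactly the 27 numbers in Theorem B. The terms of (5) with $m>0$ that are at most 587 are 471, 532, 543, 551 and 584, which are already in the list. The value 399 arises only from $\mu=0$, which proves the uniqueness assertion.

### Existence for $d\ge588$

The following values with $k=4$ represent all 22 classes modulo 88 that are divisible by 4:

`239D` 552, `149D` 564, `333C` 576, `059D` 584, `234C` 588, `179G` 592, `038A` 596, `225C` 600, `3AAG` 604, `135C` 608, `037B` 612, `23BB` 616, `2238` 620, `126C` 624, `1338` 628, `228F` 632, `036C` 636, `134D` 644, `0348` 648, `125D` 656, `0258` 660, `035D` 668.

By (5), they give every $d\equiv0\pmod4$ with $d\ge588$.

The following values with $k=5$ represent all 23 classes modulo 92 that are $3$ modulo $4$:

`33AAG` 583, `233BB` 591, `224BB` 599, `134BB` 607, `2339D` 615, `125BB` 619, `044BB` 623, `125AC` 627, `035BB` 631, `137AF` 635, `116BB` 639, `1259D` 643, `0449D` 647, `1178D` 651, `0359D` 655, `0278D` 659, `1169D` 663, `069AH` 667, `0269D` 671, `1245C` 679, `0158A` 687, `1155C` 695, `0336C` 703.

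By (5), they give every $d\equiv3\pmod 4$ with $d\ge591$, except 595, 603 and 611. These three come from `28E`, `33C` and `24C` with $m=1$. This proves Theorem B. ∎

## 5. Proof of Theorem C

Let $S$ be an even lattice of signature $(2,n-2)$ with $n\in\{2,3\}$. Let $\mathcal E(S)$ be the finite set of $O(L)$-orbits of primitive embeddings $S\to L$. The stabilizers are finite, because the orthogonal complements are definite. Put
$$M(S)=\sum_{\iota\in\mathcal E(S)}|O(L)_\iota|^{-1}.$$
By Lemma 1, the elliptic fibrations on $X$ correspond to $\mathcal E(T)/SO(T)$.

We use Siegel's theorem [Si] for primitive representations by the indefinite unimodular lattice $L$. It states that
$$M(S)=\kappa_n|\det S|^{(19-n)/2}\prod_p\delta_p(S),\qquad \delta_p(S)=p^{n(n+1)/2-20n}\,r_p(S). \tag{6}$$
Here $\kappa_n>0$ depends only on $n$, and $r_p(S)$ counts the injective linear maps $S/pS\to L/pL$ that preserve the form $x^2/2$. The primitive densities can be computed modulo $p$ by Hensel's lemma, since $L$ is unimodular. The quadratic space $L/pL$ is a sum of ten hyperbolic planes.

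**Step 1: the main term.** A sum of $m$ hyperbolic planes over $\mathbb F_p$ has $(p^m-1)(p^{m-1}+1)$ nonzero isotropic vectors. It has $p^{2m-1}-p^{m-1}$ vectors of each nonzero value.

If $p\mid d$, choose first the image of an isotropic vector in the radical of $T/pT$, and then the image of a second basis vector. If $p\nmid d$, Witt's theorem gives $r_p=|O^+_{20}(\mathbb F_p)|/|O^{\pm}_{18}(\mathbb F_p)|$, with sign $\left(\frac{-d}p\right)$. The result is
$$\frac{\delta_p(T)}{(1-p^{-10})(1-p^{-18})}=\begin{cases}\big(1-\left(\frac{-d}p\right)p^{-9}\big)^{-1}&p\nmid d,\\ 1&p\mid d,\ p\nmid\gamma,\\ 1+p^{-8}&p\mid\gamma.\end{cases}$$
Hence, for some absolute constant $\kappa$,
$$M(T)=\kappa\,d^{17/2}\prod_p\Big(1-\Big(\frac{-d}p\Big)p^{-9}\Big)^{-1}\prod_{p\mid\gamma}(1+p^{-8}). \tag{7}$$

To find $\kappa$, take $T=T_3$. Each complement can be glued to $T_3$ in two ways, so $M(T_3)$ is twice the mass of the genus of $E_8^2\oplus A_2$. The Smith–Minkowski–Siegel mass formula gives
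$$M(T_3)=2^{-9}L(-8,\chi_{-3})\prod_{j=1}^8\zeta(1-2j).$$
The functional equation reads $L(-8,\chi_{-3})=2\cdot8!\,(2\pi)^{-9}\,3^{17/2}L(9,\chi_{-3})$. This gives the stated value of $\kappa$.

**Step 2: for $n=3$ we have $M(S)\ll|\det S|^8$.** A linear map $S/pS\to L/pL$ is a pair of $10\times3$ matrices $Y,Z$. The pulled-back quadratic form is $x\mapsto(Yx)^t(Zx)$.

The additive characters of the space of ternary quadratic forms are indexed by the symmetric $3\times3$ matrices $\Theta$ over $\mathbb F_p$. The average of $\exp(2\pi i\operatorname{tr}(\Theta Y^tZ)/p)$ over $Y,Z$ is $p^{-10\operatorname{rk}\Theta}$. Dropping the injectivity condition, we obtain
$$\delta_p(S)\le\sum_\Theta p^{-10\operatorname{rk}\Theta}\le1+p^{-4}.$$
The claim follows from (6).

**Step 3: special embeddings are rare.** The arithmetic group $O(L)$ has finitely many conjugacy classes of finite subgroups [Bo]. So there is an absolute constant $C$ with two properties:

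- Every finite subgroup of $O(L)$ has order at most $C$.
- If $g\in O(L)$ has finite order, $\Phi_r$ is a cyclotomic polynomial and $\ker\Phi_r(g)\neq0$, then this kernel contains a nonzero $v\in L$ with $|v^2|\le C$.

Call $\iota\in\mathcal E(T)$ *special* if $W_\iota$ contains a vector $v$ with $v^2=-m$ and $0<m\le C$. In that case let $S$ be the saturation of $\iota T\oplus\mathbb Zv$ in $L$.

Since $\iota T$ is primitive, the map $x\mapsto x\cdot v$ embeds $S/(\iota T\oplus\mathbb Zv)$ in $\mathbb Z/m$. So $S$ is one of at most $m^3$ overlattices of $T\oplus\langle-m\rangle$, and $|\det S|\le Cd$. The orbit $\iota$ is the restriction of an element of $\mathcal E(S)$. By Step 2,
$$|\mathcal E(S)|\le C\,M(S)\ll d^8.$$
Hence there are $O(d^8)$ special orbits.

Suppose $\iota$ is not special. Then $W_\iota$ has no roots (we may take $C\ge2$), so the Mordell–Weil group is $\mathbb Z^{18}$. The stabilizer of $\iota$ is also trivial: a nontrivial element $g$ of it would have $0\ne\ker\Phi_r(g)\subset W_\iota$ for some $r>1$. Therefore
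$$|\mathcal E(T)|=M(T)+O(d^8). \tag{8}$$

**Step 4: the action of $SO(T)$.** The element $-1$ acts trivially on $\mathcal E(T)$, so we are done if $w=2$. Otherwise $SO(T)/\pm1$ has prime order $w/2$. It is generated by a rotation $\eta$ of order 4 or 3. It suffices to show that $\eta$ fixes only $O(d^7)$ non-special orbits.

If it fixes such an orbit, then $g\iota=\iota\eta$ for some $g\in O(L)$. This $g$ preserves the definite lattices $\iota T$ and $W_\iota$, so it has finite order. For $r\ne\operatorname{ord}\eta$, the lattice $\ker\Phi_r(g)$ lies in $W_\iota$. It vanishes because $\iota$ is not special. Thus $g$ makes $W_\iota$ a definite Hermitian lattice of rank 9 over the Gaussian or Eisenstein integers. Its determinant as a $\mathbb Z$-lattice is $d$.

Hermite reduction over these Euclidean rings gives a basis $v_1,\dots,v_9$ such that the integers $n_i=-v_i^2$ satisfy $\prod n_i\ll d^{1/2}$. There are $O(d)$ such tuples $(n_i)$.

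The lattice is determined by the $n_i$ and by the integers $v_i\cdot v_j$ and $v_i\cdot gv_j$ for $i<j$. Each of these has absolute value at most $\sqrt{n_in_j}$. So each tuple gives $O(\prod n_i^8)=O(d^4)$ lattices.

Finally, a given lattice can be glued to $T$ in at most $d^2$ ways, since $T^*/T$ has order $d$ and is generated by two elements. In total, $\eta$ fixes $O(d^7)$ non-special orbits.

Hence $|\mathcal E(T)/SO(T)|=\frac2w|\mathcal E(T)|+O(d^8)$. Together with (7), (8) and Step 3, this proves Theorem C. ∎
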